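\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs,mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\fgu}{\mathrm{fgu}}
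\newcommand{\cons}{\mathrm{cons}}
\newcommand{\pK}{\mathrm{pKum}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the prismatic Riemann-Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pentland proved that finitely generated unit Laurent crystals on a smooth formal scheme with a horizontal normal crossings divisor are antiequivalent to constructible $p$-Kummer complexes on the generic fiber, compatibly with tensor products and $t$-structures. We give a short proof that needs no $(\varphi,\Gamma)$-modules, decompletion, minimal roots or analytic stacks. It works for every prime $p$ and allows arbitrary ramification in the base.
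\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic $p$, Katz \cite{Kat} identified \'etale $\F_p$-local systems with vector bundles carrying an invertible Frobenius. Emerton and Kisin \cite{EK} reached all constructible complexes on a smooth scheme by allowing finitely generated unit Frobenius modules, and Bhatt and Lurie \cite{BL} removed the smoothness hypothesis. In mixed characteristic, local systems on a generic fiber correspond to Laurent $F$-crystals \cite{BS23,MW,KY,IKY}. Pentland \cite{Pen} recently found the constructible counterpart of this. The purpose of this article is to prove his theorem by a shorter route.

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Let $X$ be a smooth quasicompact formal scheme over $\cO_K$, with the log structure given by a horizontal normal crossings divisor $D$. Thus $X$ is \'etale locally \emph{framed}: it is $\Spf R$ for a $p$-completely \'etale algebra $R$ over $\cO_K\langle T_1,\dots,T_r,T_{r+1}^{\pm1},\dots,T_n^{\pm1}\rangle$, and $D=V(T_1\cdots T_r)$.

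The log generic fiber $X_\eta$ is stratified by the number of branches of $D$ through a point. Let $D_\cons(X_\eta,\F_p)$ be the category of bounded Kummer-\'etale complexes whose cohomology sheaves are local systems on the strata. Let $D_\cons(X_\eta,\Z_p)$ be the category of derived $p$-complete pro-Kummer-\'etale complexes whose reduction modulo $p$ is of this kind. A complex is \emph{$p$-Kummer} if, at each log geometric point $x$, the prime-to-$p$ part $I'_x$ of the log inertia group $I_x$ acts trivially on its cohomology stalks. This can be tested modulo $p$, and we indicate it by a superscript $\pK$.

For a log prism $B=(B,I,M_B)$ in the strict absolute log prismatic site $X_\Prism$, put $\sO_B=B[1/I]^\wedge_p$. Let $\sO_B\langle F\rangle$ be the $p$-completed twisted polynomial ring with $Fx=\varphi(x)F$. A module $M$ over this ring is \emph{finitely generated unit} if it is perfect and $\varphi^*M\to M$ is an isomorphism. Such modules form a category $D_\fgu(\sO_B)$, and the finitely generated unit Laurent crystals are the objects of
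\[D_\fgu(X)=\lim_{B\in X_\Prism}D_\fgu(\sO_B).\]
We call a crystal \emph{connective} if all its values are connective. The \emph{standard $t$-structure} is the one with these connective objects; its existence will come out of the proof.

A log affinoid perfectoid $U$ in the pro-Kummer-\'etale site of $X_\eta$, with perfectoid space $\Spa(S,S^+)$, gives a log prism $\Prism_U=W(S^{\flat+})$. Its log structure is the Teichm\"uller lift of the tilted one, made strict as in \cite[Lemma 5.9]{Ino}. The \'etale realization is defined on this basis by
\[T_\et(\cE)(U)=\RHom_{W(S^\flat)\langle F\rangle}\bigl(\cE(\Prism_U),W(S^\flat)\bigr).\]

\begin{thmA}
The \'etale realization is a symmetric monoidal equivalence
\[T_\et\colon D_\fgu(X)^{\mathrm{op}}\longrightarrow D^{\pK}_\cons(X_\eta,\Z_p).\]
When $X_\eta$ has pure dimension $d$, the functor $T_\et[d]$ carries the standard $t$-structure to the $p^+$-perverse $t$-structure.
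\end{thmA}

For $p$ odd and $\cO_K=W(k)[\zeta_{p^\ell}]$ this is the main theorem of \cite{Pen}. There it is phrased with solid modules, which makes no difference (Remark \ref{rem:solid}). The perverse $t$-structures are recalled in \S\ref{ss:perverse}. We do not revisit the local $(\varphi,\Gamma)$-module description or the pushforward compatibility, which are Theorems B and C of \cite{Pen}.

\smallskip
\noindent\textbf{Related work.} The proof in \cite{Pen} first compares crystals with $(\varphi,\Gamma)$-modules, using analytic stacks and explicit bases of $q$-de Rham envelopes. It then globalizes with Blickle's minimal roots, and treats the open stratum by decompletion estimates. We bypass these three steps and use no result of \cite{Pen}. Our main inputs are the Bhatt-Lurie theorem, the purity theorem of Diao, Lan, Liu and Zhu \cite{DLLZ}, and Drinfeld-Mathew descent \cite{Mat}, all of which \cite{Pen} also uses, together with Bartenwerfer's extension theorem \cite{Bar}.

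Three ideas are taken from \cite[\S4.3 and \S5]{Pen}: the orbit argument of Lemma \ref{lem:orbit}, the invertibility of $\gamma-1$ on polar parts used in Lemma \ref{lem:orth}, and the d\'evissage along strata after a prime-to-$p$ Kummer cover. Our treatment of local systems by completed perfection follows \cite{BS23}; in the logarithmic setting it is due to \cite{KY,IKY}. The lattices of \S\ref{ss:lattice} are modeled on Deligne's canonical extension \cite{Del}, obtained from a root stack as in the theory of parabolic bundles \cite{BV}.

\smallskip
\noindent\textbf{Overview of the proofs.} For framed $X$ we apply the Bhatt-Lurie theorem to every term of a \v Cech nerve in $X_\Prism$. Modulo $p$, a crystal becomes a constructible complex on a simplicial $\F_p$-scheme, and $T_\et$ becomes analytification. Analytification is an equivalence for local systems on a closed stratum, and two observations reduce full faithfulness to this case.

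First, there are no derived maps from a sheaf on the boundary of a closed stratum to a local system on that stratum (Lemma \ref{lem:orth}). The reason is that a rotation $\gamma$ around the boundary is simplicially homotopic to the identity, while some $\gamma^e-1$ is invertible in every simplicial degree. Second, local systems on the locally closed strata are automatically tame. This is known on the generic fiber, and a connectedness argument carries it back to the simplicial scheme (Lemma \ref{lem:iso}).

For essential surjectivity we write down global crystals. The $p$-Kummer perverse $\F_p$-sheaves are iterated extensions of shifts of certain sheaves $\nabla(L)$ attached to local systems on strata. Each $\nabla(L)$ is the sheaf of Frobenius fixed points of a canonical crystal of perfect complexes, and perfect complexes satisfy descent. The same crystals give the statements about tensor products and $t$-structures.

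\smallskip
\noindent\textbf{Notation.} Derived categories are $\infty$-categories. Tensor products and completions are derived, and $M/p$ is the cone of $p$ on $M$. Modules over $p$-complete rings, and their colimits and tensor products, are $p$-completed. A local system is an $\F_p$-local system of finite rank, and a sheaf on a stratum or its closure is tacitly extended by zero. Bounded below Kummer-\'etale complexes embed fully faithfully in pro-Kummer-\'etale ones \cite[\S5.1]{DLLZ}, and we identify them with their images. Maps of log prisms are written as ring maps. Finally, $C$ is a completed algebraic closure of $K$, $(\Ainf,(\xi))$ is its perfect prism, and $q\in1+\xi\Ainf$ is the Teichm\"uller lift of a generator of $\Z_p(1)$. The image of $q$ in $C^\flat$ is not a root of unity.

\section{The Emerton-Kisin correspondence}

This section collects what we need about Frobenius modules over a single ring.

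Let $S$ be an $\F_p$-algebra or one of the rings $\sO_B$. A \emph{Frobenius complex} over $S$ is a perfect complex $P$ with a map $\varphi^*P\to P$, not necessarily invertible. We write $P^{\varphi=1}$ for the fiber of $\varphi-1$, and put
\[\DD(P)=\colim\,(P^\vee\to\varphi^*P^\vee\to\varphi^{*2}P^\vee\to\cdots).\]
This module is unit. The mapping telescope presents it as the cone of an endomorphism of $S\langle F\rangle\otimes_SP^\vee$. Hence it is finitely generated unit, and for an $S$-algebra $S'$ with a compatible Frobenius we have
\begin{equation}\label{eq:dual}
\RHom_{S\langle F\rangle}(\DD(P),S')=(P\otimes_SS')^{\varphi=1}.
\end{equation}
The functor $\DD$ commutes with base change, and $\DD(P)\otimes\DD(P')=\DD(P\otimes P')$.

\begin{theorem}[{Bhatt-Lurie \cite[Theorem 11.4.4, \S12.4 and Theorem 12.5.4]{BL}}]\label{thm:BL}
Let $S$ be any $\F_p$-algebra and $Y=\Spec S$. Then $\Sol(M)=\underline{\RHom}_{S\langle F\rangle}(M,\cO_{Y_\et})$ is an equivalence from $D_\fgu(S)^{\mathrm{op}}$ to the bounded constructible derived category $D^b_c(Y,\F_p)$. Every object of $D_\fgu(S)$ is $\DD(P)$ for some Frobenius complex $P$.
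\end{theorem}

Call a morphism of ringed topoi $g\colon(\mathcal Y,\cO')\to(Y_\et,\cO)$ \emph{admissible} if it has two properties. For every affine \'etale $Y$-scheme $V$, the sheaf $g^{-1}V$ is the sheaf of $\cO'$-points of $V$. Every \'etale surjection of affine $Y$-schemes is an epimorphism on sheaves of $\cO'$-points. For example, morphisms of schemes are admissible.

\begin{lemma}\label{lem:bc}
Let $S$ be an $\F_p$-algebra and $g$ an admissible morphism. For a Frobenius complex $P$ and for $M\in D_\fgu(S)$, the natural maps
\[g^{-1}(P\otimes\cO)^{\varphi=1}\to(P\otimes\cO')^{\varphi=1},\qquad g^{-1}\Sol(M)\to\underline{\RHom}_{S\langle F\rangle}(M,\cO')\]
are isomorphisms. The functor $\Sol$ commutes with base change and with tensor products.
\end{lemma}

\begin{proof}
Represent $P$ by a bounded complex of finite projective modules $P^i$ with a semilinear chain endomorphism. On the vector group $P^i$ the map $\varphi-1$ has differential $-1$. It is therefore \'etale, and it is surjective because the geometric fibers of $P^i$ are connected. Its kernel $V^i$ is an affine \'etale $Y$-scheme, so both sides of the first map are $g^{-1}V^\bullet$.

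The second map is a case of the first, by Theorem \ref{thm:BL} and \eqref{eq:dual}. This gives base change. The product map $\Sol(M)\otimes\Sol(M')\to\Sol(M\otimes M')$ can then be tested over an algebraically closed field, where every object is a finite sum of shifts of the unit.
\end{proof}

Suppose that $S=S_0[1/\xi]$, where the $\F_p$-algebra $S_0$ is complete for a nonzerodivisor $\xi$. The completed perfection of $S_0$ defines an affinoid perfectoid space $\widehat Y$, with a morphism of sites $\nu\colon\widehat Y_\et\to Y_\et$.

\begin{lemma}\label{lem:lisse}
Local systems on $Y$ are equivalent to finite projective $S$-modules with unit Frobenius. The functor $\nu^*$ is an equivalence on local systems and preserves their cohomology.
\end{lemma}

\begin{proof}
By \cite[\S3]{BS23}, lisse complexes on $Y$ are equivalent to perfect complexes with unit Frobenius, and this category does not change under completed perfection of $S_0$. The same Artin-Schreier description holds on $\widehat Y$, since \'etale vector bundles on an affinoid perfectoid space are acyclic and are given by finite projective modules \cite{KL}.
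\end{proof}

\begin{lemma}\label{lem:nak}
Let $M$ be a $p$-complete module over $\Omega=\sO_B\langle F\rangle$. If $M/p$ is a perfect $\Omega$-module, then so is $M$.
\end{lemma}

\begin{proof}
The module $M/p$ is perfect over $\Omega/p$, being a summand of $\Omega/p\otimes_\Omega M/p$. By derived Nakayama, $M$ is bounded above and its top cohomology is finitely generated. The same holds for the cone of any map from a perfect module to $M$. By attaching finite free modules we find a perfect $Q$ and a map $Q\to M$ whose cone $M'$ is as connective as we like. The complex $\RHom_\Omega(M,M')$ is $p$-complete with reduction $\RHom_{\Omega/p}(M/p,M'/p)$, so it eventually lies in negative degrees. Then $M\to M'$ is zero and $M$ is a retract of $Q$.
\end{proof}

\begin{remark}\label{rem:solid}
Modulo any power of $p$, the functor from ordinary to solid $\sO_B$-modules is fully faithful, because the solid unit is compact and has the same endomorphisms. It commutes with colimits, tensor products and base change, and it preserves and detects connectivity. So the thick subcategory generated by $\sO_B\langle F\rangle$, the unit condition, the functor $T_\et$ and the connective crystals are the same here as in \cite{Pen}.
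\end{remark}

\section{Some results on Kummer-\'etale sheaves}

Here we study the target of $T_\et$, with no reference to prisms. The goal is the set of generators in Proposition \ref{prop:perv}.

\subsection{The \texorpdfstring{$p$}{p}-Kummer condition}

Suppose that $X$ is framed. Extending scalars to $\ol K$ and extracting all $p$-power roots of $T_1,\dots,T_n$ gives a pro-Kummer-\'etale torsor $X_\infty\to X_\eta$ under $G=\Z_p(1)^n\rtimes\Gal(\ol K/K)$. Its \v Cech nerve has terms $X_\infty^{(m)}=X_\infty\times G^m$. Each term is a tower of finite Kummer-\'etale covers of $X_\eta$, and its Kummer-\'etale topos is the limit of those of the layers. The limit of the \'etale topoi of the layers is the \'etale topos of an affinoid perfectoid space $\widehat X_\infty^{(m)}$ \cite[Theorem 7.17]{Sch}. Forgetting log structures gives
\[\epsilon\colon X^{(m)}_{\infty,\ket}\longrightarrow\widehat X^{(m)}_{\infty,\et}.\]

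\begin{proposition}\label{prop:kum}
\leavevmode
\begin{enumerate}
\item For framed $X$, the functor $\epsilon^*$ identifies $D^\pK_\cons(X_\eta,\F_p)$ with the category of bounded cartesian \'etale complexes on $\widehat X^{(\bullet)}_\infty$ whose cohomology sheaves are local systems on the strata.
\item For any $X$, the inclusion of $D^\pK_\cons(X_\eta,\F_p)$ in $D_\cons(X_\eta,\F_p)$ has a right adjoint $\kappa$, and $(\kappa\sF)_x=\sF_x^{I'_x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On each layer, the stalks of the direct image from the Kummer-\'etale site to the \'etale site are given by the cohomology of log inertia \cite[\S4.4]{DLLZ}. The inertia groups of the layers above $x$ are the groups $p^iI_x$, whose intersection is $I'_x$. So for $p$-power torsion coefficients the stalk of $R\epsilon_*\sF$ is $R\Gamma(I'_x,\sF_x)=\sF_x^{I'_x}$. It follows that $\epsilon^*$ is fully faithful on bounded below complexes, and that $\epsilon^*R\epsilon_*\sF\to\sF$ is the inclusion of the $I'_x$-invariants on stalks. Galois descent now gives (1).

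For a sheaf $\sF$, let $\kappa\sF$ be the subsheaf of sections whose germ at every $x$ is fixed by $I'_x$. On $X^{(m)}_\infty$ it equals $\epsilon^*\epsilon_*\sF$. Hence $\kappa$ is exact and has the stated stalks. The map $\RHom(\sG,\kappa\sF)\to\RHom(\sG,\sF)$ is an isomorphism for $p$-Kummer $\sG$, since this holds on each $X^{(m)}_\infty$ of each framed chart.
\end{proof}

With $\Z_p$-coefficients we define $\kappa$, and the direct images below, by working modulo $p^i$ and taking the derived limit. A complex $\sF$ is $p$-Kummer exactly when $\kappa\sF=\sF$.

\subsection{Purity and perverse sheaves}\label{ss:perverse}

Let $j_a\colon Z_a^\circ\to X_\eta$ be the stratum where exactly $a$ branches meet. It factors as
\[Z_a^\circ\xrightarrow{\ u\ }Z_a\xrightarrow{\ \pi_a\ }X_\eta,\]
where $Z_a$ is the normalization of its closure. Both spaces carry the log structure pulled back from $X_\eta$. For framed $X$, the space $Z_a$ is the disjoint union of the \emph{closed strata} $Z_\Lambda=V(T_i:i\in\Lambda)$, where $\Lambda\subseteq\{1,\dots,r\}$ has $a$ elements. We put $Z_\Lambda^\circ=Z_\Lambda\cap Z_a^\circ$.

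\begin{lemma}\label{lem:purity}
Every Kummer-\'etale local system $L$ on $Z_a^\circ$ extends to a local system $\ol L$ on $Z_a$, and any such extension equals $Ru_*L$. In particular $Rj_{a*}L=\pi_{a*}\ol L$, and $\RHom(\sG,\ol L)=0$ for every $\sG$ on $Z_a$ with $u^*\sG=0$.
\end{lemma}

\begin{proof}
For $a=0$ this is \cite[Theorem 4.6.1 and Corollary 4.6.7]{DLLZ}, which holds for any smooth rigid space over $K$ with a normal crossings divisor. In general we must show that $Ru_*\F_p=\F_p$ and that $Ru_*L$ is a local system. Both claims are Kummer-\'etale local, so we work on a closed stratum $Z=Z_\Lambda$.

Let $h\colon Z\to Z'$ remove the $T_i$ with $i\in\Lambda$ from the log structure. The case $a=0$ applies to $Z'$, and the sheaves $R^ih_*\F_p$ are local systems \cite[Proposition 2.2.3]{LLZ}. So the Leray spectral sequence gives $R\Gamma(Z,\F_p)=R\Gamma(Z^\circ,\F_p)$. Up to nilpotents, the Kummer-\'etale site of $Z$ has a basis of spaces of the same form as $Z$. This proves the first claim.

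If $L$ has rank $\rho$, extracting roots of order $|\GL_\rho(\F_p)|$ of the $T_i$ with $i\in\Lambda$ makes inertia act trivially on it. Then $L$ is the pullback under $h$ of an \'etale local system, which extends to $Z'$. So $L$ extends locally, and the second claim follows from the first.
\end{proof}

For a local system $L$ on $Z_a^\circ$, define the $p$-Kummer sheaf
\[\nabla(L)=\kappa Rj_{a*}L=\kappa\pi_{a*}\ol L.\]

Assume that $X_\eta$ has pure dimension $d$. By Lemma \ref{lem:purity} the functors $Rj_{a*}$ preserve constructibility, so $t$-structures on the strata can be glued \cite[\S1.4]{BBD}. With $\F_p$-coefficients, ${}^pD^{\le0}$ is defined by the conditions $j_a^*\sF\in D^{\le a-d}$, and ${}^pD^{\ge0}$ by $j_a^!\sF\in D^{\ge a-d}$. With $\Z_p$-coefficients, $\sF$ lies in ${}^{p^+}D^{\le0}$ if each $j_a^*\sF$ lies in $D^{\le a-d+1}$ and has torsion cohomology in degree $a-d+1$. The other half is
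\[{}^{p^+}D^{\ge0}=\{\sF:\sF/p\in{}^pD^{\ge0}\}.\]

\begin{proposition}\label{prop:perv}
\leavevmode
\begin{enumerate}
\item For a local system $L$ on $Z_a^\circ$, the $\F_p$-complex $\nabla(L)[d-a]$ is perverse.
\item Both $t$-structures restrict to the $p$-Kummer subcategories.
\item Every $p$-Kummer perverse $\F_p$-sheaf is an iterated extension of objects as in \textup{(1)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) First, $\pi_{a*}\ol L[d-a]$ is perverse: it satisfies the stalk conditions, and $j_b^!$ kills it for $b\ne a$ by Lemma \ref{lem:purity}. Now assume, as we may, that $X$ is framed and that $\ol L$ lives on a single $Z_\Lambda$. A sheaf supported on $V(T_i)$ has a natural projector $e_i$ onto the invariants of the $i$th factor of prime-to-$p$ inertia. Replace $\ol L$ by its summand $\prod_{i\in\Lambda}e_i\,\ol L$, which does not change $\nabla(L)$. Consider the complex of restriction maps whose term in degree $c$ is
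\[\bigoplus_{J\cap\Lambda=\emptyset,\ |J|=c}\ \prod_{j\in J}(1-e_j)\,\ol L|_{Z_{\Lambda\cup J}}.\]
On a stalk it is the total complex of a cube of commuting split surjections $1-e_j$, so it resolves $\nabla(L)$. Its term in degree $c$ comes from a local system on $Z_{a+c}$. Hence $\nabla(L)[d-a]$ is an iterated extension of perverse sheaves.

(2) The functor $\kappa$ preserves ${}^pD^{\le0}$ and ${}^{p^+}D^{\le0}$, because it passes to direct summands on stalks. The category ${}^pD^{\ge0}$ is generated under extensions by the objects $Rj_{a*}L[d-a-i]$ with $i\ge0$. By (1), $\kappa$ preserves it, and therefore also preserves ${}^{p^+}D^{\ge0}$. So $\kappa$ commutes with truncation, and truncation preserves the condition $\kappa\sF=\sF$.

(3) We use descending induction on $a$. Let $\sF$ be $p$-Kummer, perverse, and supported on the closure of $Z_a^\circ$. Then $j_a^*\sF=L[d-a]$ for a $p$-Kummer local system $L$. Adjunction gives a map $\sF\to\nabla(L)[d-a]$ that is an isomorphism on $Z_a^\circ$. Its fiber is $p$-Kummer, and lies in ${}^pD^{\ge0}$ by (1). The fiber also lies in ${}^pD^{\le0}$: it is supported on the $Z_b^\circ$ with $b>a$, and there $\nabla(L)[d-a-1]$ sits in degree $a+1-d\le b-d$. So the inductive hypothesis applies to it.
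\end{proof}

\section{Finitely generated unit Laurent crystals}

We now construct a \v Cech nerve in $X_\Prism$, and use it to rewrite $T_\et$ modulo $p$ as an analytification functor.

\subsection{A \v Cech nerve}

Call $B\in X_\Prism$ \emph{flat} if $\Spf B/I\to X$ is $p$-completely flat. For such $B$ we put $\ol B=B[1/I]/p$ and $Y(B)=\Spec\ol B$.

Suppose that $X$ is framed. The $T_i$ lift to sections $m_i$ of $M_B$, uniquely up to $1+I$ \cite[Lemma 3.8]{Kos}. We write $t_i\in B$ for the image of $m_i$, and $t_\Lambda$ for the ideal generated by the $t_i$ with $i\in\Lambda$. If $B$ is flat, then $I,p,t_1,\dots,t_r$ is a regular sequence in any order, by flatness and derived Nakayama.

Write $R=R_0\mathbin{\widehat\otimes}_{W(k)}\cO_K$, where $R_0$ is $p$-completely \'etale over the corresponding algebra in the $T_i$ over $W(k)$. Give $R_0$ the $\delta$-structure with $\delta(T_i)=0$. Then
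\[A=\Ainf\mathbin{\widehat\otimes}_{W(k)}R_0,\]
with the ideal $(\xi)$ and the log structure generated by $T_1,\dots,T_r$, is a flat log prism. The ring $\ol A$ is a smooth affinoid algebra over $C^\flat$, with \'etale coordinates $t_1,\dots,t_n$.

Define two presheaves on $X_\Prism$. Let $\sfb(B)$ be the set of $\cO_K$-algebra maps $\cO_C\to B/I$. Let $\sfc(B)$ be the set of lifts $(m_1,\dots,m_n)$ as above with $\delta_{\log}(m_i)=0$.

\begin{proposition}\label{prop:cech}
\leavevmode
\begin{enumerate}
\item The log prism $A$ represents $\sfb\times\sfc$ and covers the final object.
\item For $l,m\ge0$, the presheaf $\sfb^{l+1}\times\sfc^{m+1}$ is represented by the flat log prism
\[A^{l,m}=(B_l\mathbin{\widehat\otimes}_{W(k)}R_0)\mathbin{\widehat\otimes}_{B_l}E_{l,m}.\]
Here $B_l$ is the prism of the $(l+1)$-fold completed tensor power of $\cO_C$ over $\cO_K$, and $E_{l,m}=B_l[v^{\pm1}]\{(v-1)/\xi\}^\wedge$ is the prismatic envelope in $mn$ variables $v$ with $\delta(v)=0$.
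\item Let $A^{(m)}=A^{m,m}$ be the \v Cech nerve of $A$, and put $Y_m=Y(A^{(m)})$. Then $\widehat Y_\bullet$ is the tilt of $\widehat X^{(\bullet)}_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A point of $\sfb$ lifts uniquely to a map of prisms $\Ainf\to B$. By \'etaleness, a point of $\sfc$ is the same as a $\delta_{\log}$-lift of $R_0\to B/I$ to $B$. So $A$ represents the product. The presheaf $\sfb$ has sections after a flat cover \cite[Example 2.6]{BS23}. For $\sfc$, start with arbitrary lifts $m_i$. We need $v_i\in1+I$ with $\delta_{\log}(v_im_i)=0$, that is,
\[\delta(v_i)=-v_i^p\,\delta_{\log}(m_i)/(1+p\,\delta_{\log}(m_i)).\]
Give $B[v_1^{\pm1},\dots,v_n^{\pm1}]^\wedge$ this $\delta$-structure. Its prismatic envelope along the $v_i-1$ is a flat cover of $B$ by \cite[Proposition 3.13]{BS22}, and it contains a solution.

(2) The tensor powers of $\cO_C$ are quasiregular semiperfectoid. Hence $B_l$ classifies the points of $\sfb^{l+1}$, and $B_l/\xi$ is $p$-completely flat over $\cO_K$ \cite[\S7]{BS22}. A point of $\sfc^{m+1}$ consists of its first component together with the $mn$ ratios $v\in1+I$ of the other components to it, subject to $\delta(v)=0$. This gives the formula. Flatness follows again from \cite[Proposition 3.13]{BS22}.

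(3) The completed perfection of $A$ adjoins all $p$-power roots of the $T_i$, which proves the case $m=0$. A map from an affinoid perfectoid $\Spa(S,S^+)$ to $\widehat Y_m$ is a $\delta$-map $A^{(m)}\to W(S^+)$ under which $\xi$ becomes a pseudouniformizer of $S$. Its restriction to the first copy of $A$ makes $W(S^+)$ a log prism over $X$. The remaining data are $m$ points of $(\sfb\times\sfc)(W(S^+))$. Now $\sfb(W(S^+))$ is a torsor under the continuous maps from $\Spa(S,S^+)$ to $\Gal(\ol K/K)$. The set $\sfc(W(S^+))$ is a torsor under the continuous maps to $\Z_p(1)^n$, because the elements of $1+\xi W(S^+)$ killed by $\delta$ are the $[x]$ with $x^\sharp=1$. Thus $\widehat Y_\bullet=\widehat Y_0\times G^\bullet$.
\end{proof}

\begin{lemma}\label{lem:descent}
The following are sheaves in $B$ for the flat topology:
\begin{enumerate}
\item Frobenius complexes over $\sO_B$, with or without fixed bounds on the Tor amplitude;
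\item finite projective $\ol B/t_\Lambda$-modules with unit Frobenius, for $X$ framed and $B$ flat;
\item $\RHom_{\sO_B\langle F\rangle}(\cE(B),\cE'(B))$, for $\cE,\cE'\in D_\fgu(X)$.
\end{enumerate}
Consequently their global sections satisfy \'etale descent in $X$. For framed $X$ the global sections are the totalization over $A^{(\bullet)}$, so they can be computed using flat log prisms only.
\end{lemma}

\begin{proof}
By the Drinfeld-Mathew theorem, perfect complexes of given Tor amplitude on $\Spec S^\wedge_I\setminus V(I)$ descend along $I$-completely faithfully flat maps of connective rings $S$ \cite{Mat}; see also \cite[Theorem 2.2]{BS23}. Applying this to the $B/p^i$ gives (1), and applying it to $B/(p,t_\Lambda)$ gives (2).

For (3), let $B^\bullet$ be the \v Cech nerve of a cover of $B$. By adjunction we need $\cE'(B)=\Tot\cE'(B^\bullet)$. As $\cE'(B)$ is perfect, it suffices to treat the free module $\sO_B\langle F\rangle$, and we may work modulo $p$. The claim then follows from $B/p=\Tot B^\bullet/p$, since filtered colimits commute with totalizations of uniformly bounded complexes.

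For the last assertions, \'etale covers of $X$ lift uniquely to covers of log prisms, and $A$ covers the final object both in $X_\Prism$ and in the subsite of flat log prisms.
\end{proof}

\subsection{The \'etale realization as analytification}

Let $X$ be framed, and put
\[\cD(X)=\lim_{[m]\in\Delta}D^b_c(Y_m,\F_p).\]
The sieve generated by $A$ is the realization of its \v Cech nerve. So an object of $\cD(X)$ is the same as a compatible family of complexes on $Y(B)$, for all flat $B$ that receive a map from $A$. Let $Y_\Lambda\subseteq Y_\bullet$ be the closed simplicial subscheme cut out by $t_\Lambda$. Let $Y_\Lambda^\circ\subseteq Y_\Lambda$ be the locus where the other $t_j$ are invertible.

\begin{lemma}\label{lem:orbit}
The cohomology sheaves of an object of $\cD(X)$ are local systems on each $Y_\Lambda^\circ$.
\end{lemma}

\begin{proof}
It suffices to work on $Y_0$. The group $\Z_p(1)^n\cong\Z_p^n$ acts on the log prism $A$ by $t_j\mapsto q^{a_j}t_j$, so each cohomology sheaf is isomorphic to its translates. The locus $\Sigma\subseteq Y^\circ_{\Lambda,0}$ where it fails to be locally constant is therefore closed, nowhere dense and stable under this action.

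If $\Sigma$ is not empty, it contains a $C^\flat$-point $x$. The coordinates $t_j$ with $j\notin\Lambda$ are nonzero at $x$, and they identify an analytic neighborhood of $x$ in $Y^\circ_{\Lambda,0}$ with a closed polydisk. For all small $(a_j)$ the translate of $x$ lies in this polydisk and has coordinates $q^{a_j}t_j(x)$. So a function vanishing on $\Sigma$ vanishes on a product of infinite subsets of disks, and hence on the whole polydisk. This is impossible, because $\Sigma$ is nowhere dense.
\end{proof}

By this lemma and Propositions \ref{prop:kum} and \ref{prop:cech}(3), we obtain a functor
\[\an=\epsilon^*\nu^*\colon\cD(X)\longrightarrow D^\pK_\cons(X_\eta,\F_p).\]
By Lemma \ref{lem:bc}, a crystal $\cE\in D_\fgu(X)$ gives an object $\Sol(\cE/p)$ of $\cD(X)$, with terms $\Sol(\cE(A^{(m)})/p)$.

\begin{proposition}\label{prop:real}
Let $X$ be framed, and let $\cE,\cE'\in D_\fgu(X)$.
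\begin{enumerate}
\item The functor $\an$ is an equivalence from local systems on $Y_\Lambda$ to $p$-Kummer local systems on $Z_\Lambda$, and it preserves $\RHom$ between them.
\item We have $\RHom(\cE,\cE')/p=\RHom_{\cD(X)}(\Sol(\cE'/p),\Sol(\cE/p))$.
\item We have $T_\et(\cE)/p=\an\Sol(\cE/p)$, naturally in $\cE$ and compatibly with products.
\end{enumerate}
In particular, for any $X$, the functor $T_\et$ takes values in $D^\pK_\cons(X_\eta,\Z_p)$.
\end{proposition}

\begin{proof}
For (1), apply Lemma \ref{lem:lisse} to each ring $A^{(m)}/(p,t_\Lambda)$, whose perfectoid space is the zero locus of $t_\Lambda$ in $\widehat Y_m$. Then use Proposition \ref{prop:kum}. Part (2) follows from Lemma \ref{lem:descent}(3) and Theorem \ref{thm:BL}.

For (3), recall that $\widehat\cO^\flat$ is acyclic on log affinoid perfectoids \cite[\S5.4]{DLLZ}. Since $\cE(\Prism_U)$ is perfect, the formula defining $T_\et(\cE)$ thus computes the derived sections of a complex of sheaves. A map $U\to X^{(m)}_\infty$ gives a map of log prisms $A^{(m)}\to\Prism_U$, sending $T_i$ to $[T_i^\flat]$ on each copy of $A$. Hence the restriction of $T_\et(\cE)/p$ to $X_\infty^{(m)}$ is
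\[\underline{\RHom}_{\ol{A}^{(m)}\langle F\rangle}\bigl(\cE(A^{(m)})/p,\ \widehat\cO^\flat\bigr).\]
The pro-Kummer-\'etale topos of $X^{(m)}_\infty$, ringed by $\widehat\cO^\flat$, is admissible over $Y_m$. Indeed, a space \'etale over the perfectoid space of $U$ comes locally from a log affinoid perfectoid \'etale over $U$ \cite[\S5.3]{DLLZ}. So Lemma \ref{lem:bc} identifies the displayed complex with $\epsilon^*\nu^*\Sol(\cE(A^{(m)})/p)$, naturally in $[m]$.
\end{proof}

\section{The main equivalence}

We first show that $\an$ is fully faithful, then construct crystals realizing the sheaves $\nabla(L)$, and finally deduce Theorem A. The first two steps use the following covers.

Let $X$ be framed and let $N$ be prime to $p$. Let $f\colon X_N\to X$ be obtained by adjoining $N$th roots of $T_1,\dots,T_r$. Then $X_N$ is framed, and $f_\eta$ is a Kummer-\'etale torsor under $\mu=\mu_N^r$. The inertia groups of $X_N$ are the subgroups $NI_x$. This has the following consequence.
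\begin{itemize}
\item[$(*)$] If the prime-to-$p$ part of $|\GL_\rho(\F_p)|$ divides $N$, then every local system of rank at most $\rho$ on a closed stratum becomes $p$-Kummer on $X_N$.
\end{itemize}
For a flat log prism $B$ over $X$, put
\[B_N=B[s_1,\dots,s_r]/(s_i^N-t_i),\qquad\varphi(s_i)=s_i^p\,(1+p\,\delta_{\log}(m_i))^{1/N}.\]
This is a flat log prism over $X_N$. Because $1+I$ is uniquely $N$-divisible, $B\mapsto B_N$ is left adjoint to the functor that regards a flat log prism over $X_N$ as one over $X$. In particular $(A^{(\bullet)})_N$ is the \v Cech nerve attached to $X_N$. We again write $f$ for the resulting finite map of simplicial schemes, which is the quotient by $\mu$. Pullback along $f$ commutes with $\an$.

\subsection{Full faithfulness}

In this subsection $X$ is framed. The first lemma is the algebraic counterpart of the vanishing in Lemma \ref{lem:purity}.

\begin{lemma}\label{lem:orth}
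Let $L$ be a local system on $Y_\Lambda$. Let $\sG\in\cD(X)$ be a sheaf supported on $Y_{\Lambda\cup\{j\}}$, where $j\le r$ and $j\notin\Lambda$. Then $\RHom_{\cD(X)}(\sG,L)=0$.
\end{lemma}

\begin{proof}
Put $H(B)=\RHom_{Y(B)}(\sG,L)$. The complex in question is the totalization of the diagonal of $H(A^{\bullet,\bullet})$. So it is enough to show that $\Tot H(A^{l,\bullet})=0$ for each $l$.

Let $\gamma$ be the automorphism of $\sfb^{l+1}\times\sfc$ that multiplies $m_j$ by the image of $q$ under the first factor $\sfb$. It is an automorphism over $\sfb^{l+1}$, and $A^{l,\bullet}$ is the \v Cech nerve of $\sfb^{l+1}\times\sfc\to\sfb^{l+1}$. Any two maps over a fixed base induce simplicially homotopic maps of \v Cech nerves. Hence $\gamma$ acts as the identity on the cohomology of $\Tot H(A^{l,\bullet})$. Let $e=|\GL_\rho(\F_p)|$, where $\rho$ bounds the dimensions of the stalks of $\sG$ and $L$. We will show that $\gamma^e-1$ is invertible on each $H(A^{l,m})$, which finishes the proof.

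Put $B=A^{l,m}$, and consider the Cartier divisor
\[i\colon\Spec\ol B/(t_\Lambda,t_j)\longrightarrow\Spec\ol B/t_\Lambda.\]
In the formula of Proposition \ref{prop:cech}(2), $\gamma$ fixes $E_{l,m}$ and the coordinates other than $t_j$, and it multiplies $t_j$ by $q$. By \'etaleness of $R_0$, it is the identity modulo $t_j$. So it acts on $\sG$ and on $i^*L$ by automorphisms of sheaves, and $\gamma^e$ acts trivially on both.

Now $H(B)=\RHom(\sG,i^!L)$, and the Artin-Schreier sequence gives
\[i^!L=\bigl(i^*L\otimes_{\F_p}i^{-1}(\cO[1/t_j]/\cO)\bigr)^{\varphi=1}[-1].\]
Filter the sheaf in parentheses by the order of the pole. On the graded piece of order $s\ge1$, the operator $\gamma^e-1$ is multiplication by $q^{-es}-1$, a nonzero element of $C^\flat$. Thus $\gamma^e-1$ is invertible on $i^!L$, and so on $H(B)$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $L$ and $L'$ be local systems on $Y_\Lambda^\circ$. Every isomorphism $\an L\cong\an L'$ comes from an isomorphism $L\cong L'$.
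\end{lemma}

\begin{proof}
By Proposition \ref{prop:kum} we are given an isomorphism $\nu^*L\cong\nu^*L'$. We first algebraize it in simplicial degree $0$. Let $V\to Y^\circ_{\Lambda,0}$ be the finite \'etale scheme of isomorphisms from $L$ to $L'$. Completed perfection is a homeomorphism on adic spaces, so the graph of our isomorphism is an open and closed subset of the rigid space $V^{\mathrm{an}}$.

The normalization of $Y_{\Lambda,0}$ in $V$ is the spectrum of a normal affinoid algebra, and it contains $V$ as a dense open subset. A connected normal rigid space stays connected when a nowhere dense closed analytic subset is removed, because bounded functions extend across such a subset (\cite{Bar}; see \cite[Corollary 2.7]{Han}). So $V$ and $V^{\mathrm{an}}$ have the same connected components. The graph is therefore a union of components of $V$. It has degree one over $Y^\circ_{\Lambda,0}$, and so defines an isomorphism there.

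The two pullbacks of this isomorphism to $Y^\circ_{\Lambda,1}$ agree at all points of $\widehat Y_1$ lying over that scheme. The locus where they differ is open and closed, so it is given by an idempotent $z\in S_0[1/\xi t]$. Here $S_0=A^{(1)}/(p,t_\Lambda)$ and $t=\prod_{j\notin\Lambda}t_j$. This idempotent vanishes at every point of the adic spectrum of the complete Tate ring $S_0[1/t]^\wedge_\xi[1/\xi]$, so it is zero in that ring. But $S_0[1/t]$ is $\xi$-adically separated, since $S_0$ is $\xi$-adically separated and $t$ is a nonzerodivisor modulo each power of $\xi$. Hence $z=0$, and the isomorphism respects the descent data.
\end{proof}

\begin{proposition}\label{prop:ff}
The functor $\an\colon\cD(X)\to D^\pK_\cons(X_\eta,\F_p)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $\cD_0(X)$ be the stable subcategory generated by the local systems on the $Y_\Lambda$. We first check that $\an$ is fully faithful on it. Let $L$ and $L'$ be local systems on $Y_\Lambda$ and $Y_{\Lambda'}$. By adjunction, $\RHom(L',L)=\RHom(L'|_{Y_\Lambda},L)$, and likewise after applying $\an$. If $\Lambda'\subseteq\Lambda$, Proposition \ref{prop:real}(1) applies. Otherwise both sides vanish, by Lemmas \ref{lem:orth} and \ref{lem:purity}.

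Next, we claim that every $\sG\in\cD(X)$ has $f^*\sG\in\cD_0(X_N)$ for all sufficiently divisible $N$ prime to $p$. By Lemma \ref{lem:orbit} we may assume that $\sG$ is a local system on some $Y^\circ_\Lambda$. By Lemma \ref{lem:purity}, $\an\sG$ extends to a local system on $Z_\Lambda$, and by $(*)$ the extension becomes $p$-Kummer on $X_N$. By Proposition \ref{prop:real}(1) it is then $\an L$, for a local system $L$ on the corresponding closed stratum for $X_N$. Lemma \ref{lem:iso} identifies $f^*\sG$ with the restriction of $L$ to the open part of that stratum, extended by zero. So $f^*\sG$ is resolved by the restrictions of $L$ to the closed strata indexed by the $\Lambda'\supseteq\Lambda$. This proves the claim.

Finally, $\mu$ has order prime to $p$, so $\sG=(f_*f^*\sG)^\mu$ is a direct summand of $f_*f^*\sG$. The same holds for $\an\sG$ and the torsor $f_\eta$, and the base change map between the two is $\mu$-equivariant. Hence
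\[\RHom(\sG',\sG)\longrightarrow\RHom(\an\sG',\an\sG)\]
is a retract of the corresponding map for $f^*\sG'$ and $f^*\sG$. For suitable $N$, the latter map is an isomorphism by the first two paragraphs.
\end{proof}

\subsection{Canonical lattices}\label{ss:lattice}

Now $X$ is arbitrary. Let $P$ be a crystal of Frobenius complexes on $X_\Prism$. Then $\DD(P)$ lies in $D_\fgu(X)$. By \eqref{eq:dual}, $T_\et(\DD(P))$ is the complex $U\mapsto P(\Prism_U)^{\varphi=1}$, which we denote by $P^{\varphi=1}$.

\begin{proposition}\label{prop:lattice}
For each local system $L$ on $Z_a^\circ$ there is a crystal $P$ of Frobenius complexes with $P^{\varphi=1}\cong\nabla(L)$. Moreover, $\DD(P)[a+1]$ is connective, and its value on the log prism $A$ of any framed chart lies in degree $0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $p$-Kummer local systems on a closed stratum.} Let $X$ be framed. Consider crystals $V$, on the flat log prisms, of finite projective $\ol B/t_\Lambda$-modules with unit Frobenius. Since $(p,t_\Lambda)$ is generated by a regular sequence, $V$ is a crystal of Frobenius complexes over $\sO_B$. It extends to all of $X_\Prism$ by Lemma \ref{lem:descent}(1).

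By Lemmas \ref{lem:descent}(2) and \ref{lem:lisse}, such $V$ are equivalent to local systems on $Y_\Lambda$. By Proposition \ref{prop:real}(1), these are equivalent to $p$-Kummer local systems on $Z_\Lambda$. The composite equivalence is $V\mapsto V^{\varphi=1}$, as one sees by applying Lemma \ref{lem:bc} to the Frobenius complexes $V(A^{(m)})$ over $\ol A^{(m)}$. In particular it does not depend on the framing.

\emph{Step 2: construction of $P$.} Choose $N$ as in $(*)$ for the extension $\ol L$. First suppose that $X$ is framed and that $R$ contains a primitive $N$th root of unity. Apply Step 1 on $X_N$ to each $\Lambda$ with $|\Lambda|=a$, and take the direct sum. This gives a $\mu$-equivariant crystal $V$ on $X_N$ with $V^{\varphi=1}=f_\eta^*\pi_{a*}\ol L$. For flat $B$ put
\[P(B)=V(B_N)^\mu.\]
Taking invariants picks out a direct summand, and $\ol B_N/(s_i:i\in\Lambda)$ is finite free over $\ol B/t_\Lambda$. So $P(B)$ is a direct sum of finite projective $\ol B/t_\Lambda$-modules with $|\Lambda|=a$, and its formation commutes with base change. It inherits a Frobenius, which need not be invertible. As in Step 1, $P$ extends to $X_\Prism$. The counit of the adjunction for $B\mapsto B_N$ gives a $\mu$-equivariant map $f^*P\to V$. Taking Frobenius fixed points and descending along $f_\eta$, we obtain a map
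\begin{equation}\label{eq:map}
P^{\varphi=1}\longrightarrow\pi_{a*}\ol L.
\end{equation}

Neither $P$ nor \eqref{eq:map} depends on the framing. Indeed, \'etale locally, the lists $T_1,\dots,T_r$ of two framings differ by inserting or removing units, by reordering, and by multiplying by $N$th powers of units. Inserting a unit replaces $X_N$ and $B_N$ by \'etale $\mu_N$-torsors over them, which has no effect on invariants. The other two changes give isomorphisms between the covers $X_N$, and so between the $B_N$, that are unique up to $\mu$. By Step 1 these isomorphisms match the crystals $V$, so they identify the invariants canonically. In other words, the construction depends only on the root stack $[X_N/\mu]$.

On flat log prisms $P$ takes values in modules rather than complexes, so these canonical identifications form a complete descent datum. By Lemma \ref{lem:descent}(1), $P$ and \eqref{eq:map} are therefore defined for arbitrary $X$.

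\emph{Step 3: the fixed points.} We check locally that \eqref{eq:map} is an isomorphism onto $\kappa\pi_{a*}\ol L$. Let $\mathscr V$ be the \'etale sheaf of Frobenius fixed points of $V(A_N)$ on $Y(A_N)$. The functors $f_*$ and $(-)^\mu$ are exact, so the fiber of $\varphi-1$ on the \'etale sheaf attached to $P(A)$ is $(f_*\mathscr V)^\mu$. By Lemma \ref{lem:bc} this pulls back to the restriction of $P^{\varphi=1}$ to $X_\infty$. Its stalk at $f(y)$ consists of the invariants in $\mathscr V_y$ of the stabilizer of $y$ in $\mu$. That stabilizer is the quotient $I'_x/NI'_x$ through which prime-to-$p$ inertia acts. So on stalks \eqref{eq:map} is the inclusion of the $I'_x$-invariants, as required.

\emph{Step 4: degrees.} Let $B$ be flat over a chart as in Step 2. The log prism $A$ of any framed chart is of this kind, since $\Ainf$ contains the $N$th roots of unity. The Koszul complex on $(p,t_\Lambda)$ shows that $P(B)^\vee[a+1]$ is a sum of finite projective $\ol B/t_\Lambda$-modules in degree $0$. Its Frobenius pullbacks also lie in degree $0$, because powers of a regular sequence form a regular sequence. So $\DD(P)(B)[a+1]$ lies in degree $0$. The Koszul complex also shows that $P(B)$ has Tor amplitude in $[-a-1,0]$, and by Lemma \ref{lem:descent}(1) this bound holds on every log prism. Hence $P^\vee[a+1]$ is connective, and so is $\DD(P)[a+1]$.
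\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem A]
Treating connected components separately, we may assume that $X_\eta$ has pure dimension $d$. The functor $T_\et$ has the correct target by Proposition \ref{prop:real}.

\emph{Full faithfulness.} On both sides $\RHom$ is $p$-complete and satisfies \'etale descent in $X$; for crystals this is Lemma \ref{lem:descent}(3). So we may assume that $X$ is framed and reduce modulo $p$. The claim then follows from Propositions \ref{prop:real} and \ref{prop:ff}.

\emph{Essential surjectivity.} Let $\mathcal C\subseteq D_\fgu(X)$ be the stable subcategory generated by the $\DD(P)$, where $P$ runs over all crystals of Frobenius complexes. By Propositions \ref{prop:perv} and \ref{prop:lattice} and full faithfulness, $T_\et(\mathcal C)$ contains every object of $D^\pK_\cons(X_\eta,\F_p)$, viewed as a $\Z_p$-complex.

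Given $\sF$ in the target, we can therefore write the tower $\sF/p^i$ as $T_\et(\cE_i)$ for a direct system $\cE_i$ in $\mathcal C$. Let $\cE$ be its $p$-completed colimit, formed on each log prism. This is a unit crystal, and the formula defining $T_\et$ sends it to $\lim\sF/p^i=\sF$. The tower $T_\et(\cE_i/p)=((\sF/p^i)/p)[-1]$ is pro-isomorphic to the constant tower $(\sF/p)[-1]$. By full faithfulness the system $\cE_i/p$ is ind-constant, so $\cE/p\in\mathcal C$. Lemma \ref{lem:nak} now shows that $\cE\in D_\fgu(X)$.

\emph{Tensor products.} Let $\cE,\cE'\in D_\fgu(X)$. The realizations of $\cE/p$ and $\cE'/p$ are $\F_p$-complexes, so these two crystals lie in $\mathcal C$. The category $\mathcal C$ is closed under tensor products, since $\DD(P)\otimes\DD(P')=\DD(P\otimes P')$. As $(\cE\otimes\cE')/p$ is a summand of $\cE/p\otimes\cE'/p$, Lemma \ref{lem:nak} gives $\cE\otimes\cE'\in D_\fgu(X)$. Multiplication in $W(S^\flat)$ makes $T_\et$ lax symmetric monoidal. Its unit and product maps are isomorphisms modulo $p$ by Proposition \ref{prop:real}(3) and Lemma \ref{lem:bc}, and so they are isomorphisms.

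\emph{The $t$-structures.} For $\sF\in D^\pK_\cons(X_\eta,\F_p)$, let $\Phi(\sF)$ be the crystal with $T_\et(\Phi(\sF))[d]=\sF[-1]$. Then, with $P$ as in Proposition \ref{prop:lattice},
\[\Phi\bigl((T_\et(\cE)/p)[d]\bigr)=\cE/p,\qquad\Phi\bigl(\nabla(L)[d-a]\bigr)=\DD(P)[a+1].\]
By Propositions \ref{prop:perv}(3) and \ref{prop:lattice}, $\Phi$ sends perverse sheaves to connective crystals whose value on the log prism $A$ of each framed chart lies in degree $0$. So $\Phi$ sends ${}^pD^{\ge0}$ to connective crystals, and for every $\sF$ we have
\[H^{-i}\bigl(\Phi(\sF)(A)\bigr)=\Phi({}^pH^i\sF)(A).\]
Conversely, suppose that $\Phi(\sF)$ is connective and $i<0$. Then $\Phi({}^pH^i\sF)$ vanishes on every $A$, so ${}^pH^i\sF=0$ by Proposition \ref{prop:real}(3). Thus $\Phi(\sF)$ is connective exactly when $\sF\in{}^pD^{\ge0}$.

By derived Nakayama, $\cE$ is connective exactly when $\cE/p$ is. We conclude that $T_\et[d]$ identifies the connective crystals with the $p$-Kummer objects of ${}^{p^+}D^{\ge0}$. By Proposition \ref{prop:perv}(2), the latter form the coconnective half of the $p^+$-perverse $t$-structure on the target. A $t$-structure is determined by either of its halves. Hence the standard $t$-structure exists, and it corresponds to the $p^+$-perverse one.
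\end{proof}

\end{document}
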